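\documentclass{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{examp}{Example}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\De}{\Delta}
\newcommand{\K}{\mathcal{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}

\begin{document}

\title[The invariant spectrum in a K\"ahler class]
{On the possible invariant spectra in a K\"ahler class}
\author{Claude}
\date{Autonomous unpublished manuscript}


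\begin{abstract}
Each eigenvalue of the Laplacian is bounded above as the metric ranges
over a K\"ahler class. On the $2$-sphere this fails once both metrics and
functions are required to be invariant under a circle. We decide when it
fails for an arbitrary non-transitive Hamiltonian action of a compact
connected group $G$ on a compact K\"ahler manifold.

If the complexification of $G$ has an open orbit, then in every K\"ahler
class any finite strictly increasing sequence of positive numbers occurs
as the first non-zero invariant eigenvalues of an invariant metric. If it
has no open orbit, the $k$th invariant eigenvalue is at most $Ck$
throughout the class. On a projective manifold, an invariant version of
Hersch's theorem therefore holds exactly when there is a non-constant
invariant rational function.

The large eigenvalues are obtained from Yau's solution of the Calabi
conjecture, by concentrating the volume near one orbit.
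\end{abstract}

\maketitle

\section{Introduction}

Hersch~\cite{hers} proved that the first non-zero eigenvalue of a metric
of area $A$ on $S^2$ is at most $8\pi/A$. In higher dimensions a natural
substitute for fixing the area is to fix a K\"ahler class. Upper bounds in
this setting were obtained by Li and Yau~\cite{liya} and by Bourguignon,
Li and Yau~\cite{bly} for the first eigenvalue, by Kokarev~\cite{koka} for
all eigenvalues of projective manifolds, and by Yuan~\cite{yuan} on every
compact K\"ahler manifold.

Abreu and Freitas~\cite{abfr} asked when bounds of this kind survive in an
invariant setting, and what values the invariant eigenvalues can take. For
$S^1$-invariant metrics of fixed area on $S^2$ they showed that the first
invariant eigenvalue takes every positive value; its unboundedness had
also been found by Engman~\cite{engm}. Legendre and
Sena-Dias~\cite{lese} extended the unboundedness to toric K\"ahler
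manifolds. Riemannian and conformal versions of the question are treated
by Colbois, Dryden and El Soufi~\cite{cde}. Here we determine, among all
Hamiltonian actions on K\"ahler manifolds, those for which bounds exist.

Let $(X,\om_0)$ be a compact connected K\"ahler manifold of complex
dimension $n$. Let $G$ be a compact connected Lie group acting by
holomorphic isometries. We assume throughout that the action is
Hamiltonian, which is automatic if $b_1(X)=0$, and that it is not
transitive. Let $\K$ be the set of $G$-invariant K\"ahler forms
cohomologous to $\om_0$. For $\om\in\K$ we write
$$0=\la_0(\om)<\la_1(\om)\le\la_2(\om)\le\cdots$$
for the spectrum of the Laplacian on $G$-invariant functions. The action
extends to the complexified group $G^{\C}$, and the answer depends only on
whether this group has an open orbit.

When it does, nothing constrains the beginning of the spectrum.

\begin{theorem}\label{thm1}
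Suppose that $G^{\C}$ has an open orbit in $X$. Then for every $N$ and all
real numbers $0<\nu_1<\cdots<\nu_N$ there is $\om\in\K$ with
$$\la_j(\om)=\nu_j,\qquad j=1,\ldots,N.$$
\end{theorem}

Repeated values cannot be allowed in general, since the $S^1$-invariant
spectrum of $S^2$ is always simple. In all remaining cases there are upper
bounds.

\begin{theorem}\label{thm2}
Suppose that $G^{\C}$ has no open orbit in $X$. Then there is a constant
$C$ such that
$$\la_k(\om)\le Ck\qquad\mbox{for all }\om\in\K\mbox{ and }k\ge1.$$
If there is a non-constant invariant meromorphic function, with polar
divisor $D$, then
\begin{equation}\label{eq:explicit}
\la_k(\om)\le 8\pi k\,\frac{\vol(D)}{\vol(X)}\ .
\end{equation}
For no $k$ can the universal factor $8\pi k$ be lowered.
\end{theorem}

The volumes in~(\ref{eq:explicit}) depend only on the class. If $X$ is
projective, the absence of an open orbit is equivalent, by Rosenlicht's
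theorem~\cite{rose}, to the existence of a non-constant invariant rational
function. In that case the two theorems give
$$\sup_{\om\in\K}\la_1(\om)<\infty\quad\Longleftrightarrow\quad
\C(X)^G\neq\C .$$

On $S^2$, non-negative curvature restores the bounds~\cite{abfr}, and Hall
and Murphy~\cite{hamu} proved a corresponding result for toric manifolds.
This too holds for every action.

\begin{corollary}\label{cor1}
Whether or not there is an open orbit, there are constants $C_k$ such that
$\la_k(\om)\le C_k(1+s)$ for all $s\ge0$ and all $\om\in\K$ with scalar
curvature at least $-s$.
\end{corollary}
\begin{proof}
Without an open orbit this follows from Theorem~\ref{thm2}. The other case
is proved at the end of \S4.
\end{proof}

The main result is Theorem~\ref{thm1}. The constructions
in~\cite{abfr,lese} use action-angle coordinates, in which the metric is
explicit. No such description is available for a general action, and we
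prescribe only the volume form. We show that \emph{every} $\om\in\K$ whose
volume form is small outside a thin tube around a suitable orbit has large
$\la_1$. The reason is that the moment map bounds the gradients of
invariant K\"ahler potentials on the open orbit. Rearranging the volume
inside the tube therefore hardly changes the potential, and the small
difference of two potentials is a barrier on a nodal domain. Eigenvalues
are then inserted one at a time by forming bubbles along a complex orbit.

Several ideas are borrowed. Concentrating volume by means of Yau's
theorem, and the family of metrics used in \S3.2, come from Demailly and
P\u{a}un~\cite{depa}. Auxiliary Monge--Amp\`ere equations were used to
estimate Laplacians by Guo, Phong, Song and Sturm~\cite{gpss}. The passage
from approximate to exact eigenvalues by a topological argument is due to
Colin de Verdi\`ere~\cite{cdv}. Theorem~\ref{thm2} is obtained by applying
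the methods of~\cite{liya,kore,gny,koka} on a meromorphic quotient
(compare~\cite{yuan}), and the constant $8\pi k$ comes from~\cite{knpp}.

Notation and some facts about moment maps are collected in \S2.
Theorems~\ref{thm1} and~\ref{thm2} are proved in \S3 and \S4, and \S5
contains examples.

\section{Preliminaries and background}

\subsection{Invariant metrics and their moment maps}

We put $d^cf=-df\circ J$, so that $dd^c=2\sqrt{-1}\,\partial\bar\partial$.
Every element of $\K$ has the form $\om_\varphi=\om_0+dd^c\varphi$ with
$\varphi$ smooth and invariant. We call such a function a
\emph{potential}.

An element $\xi$ of the Lie algebra $\g$ is identified with the vector
field it generates. Fix an invariant inner product on $\g$ and an
equivariant moment map $\Phi:X\to\g$, so that
$H_\xi=\langle\Phi,\xi\rangle$ satisfies $dH_\xi=-\iota_\xi\om_0$. By
Cartan's formula, the functions
$$H^\varphi_\xi=H_\xi+d^c\varphi(\xi)$$
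are the components of an equivariant moment map $\Phi^\varphi$ for
$\om_\varphi$. The extrema of $H^\varphi_\xi$ are attained at zeros of
$\xi$, where $H^\varphi_\xi=H_\xi$. Hence
$\min H_\xi\le H^\varphi_\xi\le\max H_\xi$, and every potential satisfies
\begin{equation}\label{eq:lip}
d\varphi(\xi)=0,\qquad |d\varphi(J\xi)|\le\osc H_\xi .
\end{equation}

\subsection{The Laplacian}

For a K\"ahler form $\om$ let $dV=\om^n/n!$, and for a real $(1,1)$-form
$\alpha$ let $\tr_\om\alpha=n\,\alpha\wedge\om^{n-1}/\om^n$. We use the
sign $\De f=\operatorname{div}\nabla f=\tr_\om dd^cf$, so that eigenvalues
are those of $-\De$.

\begin{lem}\label{lem:barrier}
Let $S\subset X$ be open and let $v$ be smooth near $\overline S$, with
$\De v\ge\kappa>0$ on $S$. Then every Lipschitz function $f$ vanishing
outside $S$ satisfies
$$\int f^2\,dV\le\frac{\osc_S v}{\kappa}\int|\nabla f|^2\,dV .$$
\end{lem}
\begin{proof}
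Let $w=\sup_Sv-v+t$ with $t>0$. Then
$|\nabla f|^2\ge\langle\nabla(f^2/w),\nabla w\rangle$ on $S$. The integral
of the right-hand side is $\int f^2\De v/w\,dV$, which is at least
$\kappa(\osc_Sv+t)^{-1}\int f^2dV$. Let $t\to0$.
\end{proof}

\subsection{The invariant eigenvalues}

The energy of a function is
$$E(f)=\int|\nabla f|^2dV=\frac1{(n-1)!}\int df\wedge d^cf\wedge\om^{n-1}.$$
The number $\la_k(\om)$ is the minimum, over $(k+1)$-dimensional spaces of
invariant functions in $H^1(X)$, of the maximum of $E(f)/\int f^2dV$. In
particular it is continuous in $\om$. If primes refer to a second K\"ahler
form $\om'$, then
\begin{equation}\label{eq:mono}
\om'\ge c\,\om\quad\Longrightarrow\quad
E'\ge c^{n-1}E\ \mbox{ and }\ dV'\ge c^n\,dV .
\end{equation}

\subsection{Complex orbits}

We recall a standard fact, with its proof.

\begin{lem}\label{lem:orbit}
If $|\Phi|$ attains its maximum at $x$, then $G\cdot x$ is a complex
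submanifold.
\end{lem}
\begin{proof}
Let $\xi=\Phi(x)$, and let $F$ be the set where $H_\xi$ is maximal. By the
Cauchy--Schwarz inequality, $x\in F$ and $\Phi\equiv\xi$ on $F$. The set
$F$ is a union of components of the zero set of $\xi$, so it is a complex
submanifold. Elements of the centralizer $\g_\xi$ are tangent to $F$ and
have constant Hamiltonians there. They therefore vanish on $F$.

Write $\g=\g_\xi\oplus\m$ and $\m\otimes\C=\m_+\oplus\m_-$, according to
the signs of the imaginary eigenvalues of $\operatorname{ad}\xi$. The
complex linear evaluation map $\m\otimes\C\to T_xX$ commutes with
$\exp(t\xi)$. As $x$ is a maximum of $H_\xi$, the non-zero weights of
$\xi$ on $T_xX$ all have the same sign. So the evaluation map kills one
summand, say $\m_-$. Since $\m=\{e+\bar e:e\in\m_+\}$, the space
$\g\cdot x=\m_+\cdot x$ is complex.
\end{proof}

\subsection{The scalar curvature}

Fix $\xi$, and write $\om=\om_\varphi$ and $H=H_\xi^\varphi$. The forms
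$\om+H$ and $\Ric-\frac12\De H$ are closed for the equivariant
differential $d+\iota_\xi$. They differ from their values at $\varphi=0$
by the equivariant differentials of $d^c\varphi$ and of
$-\frac12d^c\log(\om^n/\om_0^n)$ respectively. Integrating $(\om+H)^{n+j}$
and $(\om+H)^{n+1}(\Ric-\frac12\De H)$, we obtain the well-known fact that
\begin{equation}\label{eq:invariants}
\int H^j\,dV\qquad\mbox{and}\qquad
\int\Big(|\nabla H|^2+\frac12\Scal\cdot H^2\Big)dV
\end{equation}
do not depend on $\om\in\K$.

\section{Proof of Theorem~\ref{thm1}}

\subsection{Large first invariant eigenvalue}

Fix a point $x_0$ in the open $G^{\C}$-orbit, and normalize potentials by
$\varphi(x_0)=0$. Let $U_\eps$ be the $\eps$-neighbourhood of $G\cdot x_0$
for the metric $\om_0$. Choose $\eps_0\in(0,1)$ so that the closure of
$U_{\eps_0}$ lies in the open orbit.

On this closure the vectors $\xi$ and $J\xi$, with $\xi\in\g$, span the
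tangent space. By~(\ref{eq:lip}) there is a constant $L$ such that
$|d\varphi|\le L$ there, for every potential. Thus
\begin{equation}\label{eq:tube}
|\varphi|\le L\eps\quad\mbox{on }U_\eps,\qquad 0<\eps\le\eps_0 .
\end{equation}
Moreover $\De_{\om_0}\varphi\ge-n$, so Green's formula bounds
$\int(\sup\varphi-\varphi)\,\om_0^n$ independently of $\varphi$.
Restricting this integral to $U_{\eps_0}$ and using~(\ref{eq:tube}), we
find a constant $B$ such that every potential satisfies
\begin{equation}\label{eq:sup}
\varphi\le B\quad\mbox{on }X .
\end{equation}

\begin{lem}\label{lem:close}
Let $0<\eps\le\eps_0$. If the volume forms $\om_\varphi^n$ and
$\om_\psi^n$ of two potentials are both less than $\eps^n\om_0^n$ outside
$U_\eps$, then $|\varphi-\psi|\le(2L+B)\eps$ on $X$.
\end{lem}
\begin{proof}
At a minimum point of $\psi-(1-\eps)\varphi$ we have
$$\om_\psi\ge(1-\eps)\om_\varphi+\eps\om_0\ge\eps\om_0 ,$$
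so this point lies in $U_\eps$. By~(\ref{eq:tube}),
$\psi-(1-\eps)\varphi\ge-2L\eps$ on $X$, and~(\ref{eq:sup}) gives
$\psi-\varphi\ge-(2L+B)\eps$. Now exchange $\varphi$ and $\psi$.
\end{proof}

Yau's theorem~\cite{yau} states that every smooth positive volume form of
total mass $\int\om_0^n$ equals $\om^n$ for a unique K\"ahler form $\om$
cohomologous to $\om_0$. By uniqueness, $\om\in\K$ if the volume form is
invariant. Metrics satisfying the hypothesis of the next proposition
therefore exist for every $\eps$.

\begin{prop}\label{prop:large}
Let $0<\eps\le\eps_0$. If $\om\in\K$ satisfies
$\om^n<\frac13\eps^n\om_0^n$ outside $U_\eps$, then
$$\la_1(\om)\ge\frac{\log(3/2)}{2(2L+B)\,\eps}\ .$$
\end{prop}
\begin{proof}
Write $\om=\om_\varphi$, and let $f$ be an invariant eigenfunction for
$\la_1(\om)$. Its zero set has measure zero. Changing the sign of $f$ if
necessary, we may assume that $\{f\ge0\}$ carries at most half of the
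volume of $\om$.

Let $\chi:\R\to[\frac14,\frac32]$ be smooth, equal to $\frac32$ on
$[0,\infty)$ and to $\frac14$ on $(-\infty,-t]$. For small $t>0$ the mean
of $\chi(f)$ is less than $1$. Adding a constant, we obtain a smooth
invariant function $p$ of mean $1$, with $0<p<3$ on $X$ and $p\ge\frac32$
on $S=\{f>0\}$.

By Yau's theorem there is a potential $\psi$ with $\om_\psi^n=p\,\om^n$.
Put $v=\psi-\varphi$. Lemma~\ref{lem:close} gives
$\osc v\le2(2L+B)\eps$. By the inequality between arithmetic and geometric
means,
$$\De v=\tr_\om\om_\psi-n\ge n(p^{1/n}-1)\ge\log p\ge\log(3/2)
\quad\mbox{on }S .$$
Apply Lemma~\ref{lem:barrier} to $\max(f,0)$, whose Rayleigh quotient is
$\la_1(\om)$.
\end{proof}

\subsection{One small invariant eigenvalue}

We now add one adjustable eigenvalue to the spectrum of a given metric,
leaving the others almost unchanged. The open orbit is not used in the
rest of this section.

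By Lemma~\ref{lem:orbit} there is a $G$-orbit $Z$ which is a complex
submanifold. Its complex codimension $q$ is positive, because the action
is not transitive. Near points of $Z$ we use holomorphic coordinates
$(z,w)\in\C^q\times\C^{n-q}$ with $Z=\{z=0\}$. Choose a smooth invariant
function $\rho$, positive on $X\setminus Z$, which near each point of $Z$
has the form
$$\rho=\sum h_{ij}z_i\bar z_j$$
with $h$ a smooth positive definite Hermitian matrix. This property does
not depend on the coordinates, so such a function is obtained by a
partition of unity followed by averaging over $G$. On $X\setminus Z$ put
$$u=\log\rho,\qquad \beta=\rho\,du\wedge d^cu .$$

Let $\om$ range over a fixed subset of $\K$ which is compact in the
$C^\infty$ topology. For small $a>0$ and for $0<\tau\le1$ define
$$\om'=\om_{a,\tau}=\om+a\,dd^c\log(\rho+\tau).$$
Primes will refer to this form. The positive constants $c,C$, and those
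implicit in $O(\cdot)$ and $\asymp$, are independent of $\om$, $a$ and
$\tau$.

Regard $z$ as a holomorphic section of the trivial bundle with metric $h$
and Chern connection $\nabla$. The curvature formula for the norm of a
holomorphic section gives, for a real tangent vector $V$ and any
$\tau\ge0$,
\begin{equation}\label{eq:chern}
dd^c\log(\rho+\tau)(V,JV)
=\frac{4|\nabla_Vz|_h^2}{\rho+\tau}
-\frac{4|\langle\nabla_Vz,z\rangle_h|^2}{(\rho+\tau)^2}+O(|V|^2),
\end{equation}
where $\nabla_Vz=dz(V)+O(|z||V|)$. Taking $\tau=0$, we see that
$P=dd^cu+C_0\om$ is non-negative on $X\setminus Z$ for some constant
$C_0$. With $\theta=\rho/(\rho+\tau)$ we have
\begin{equation}\label{eq:three}
\om'=(1-aC_0\theta)\,\om+a\theta P+\frac{a\tau}{(\rho+\tau)^2}\,\beta .
\end{equation}
We always assume $aC_0\le\frac12$. Then
$\om'\ge(1-aC_0)\om\ge\frac12\om$, so $\om'\in\K$, and
\begin{equation}\label{eq:lapu}
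-2nC_0\le\De'u\le\frac n{a\theta}\ .
\end{equation}
As $a\to0$, the form $\om'$ tends to $\om$ on compact subsets of
$X\setminus Z$, uniformly in $\tau$.

The next lemma says that a neighbourhood of $Z$ supports at most one mode
of low frequency.

\begin{lem}\label{lem:one}
There is a constant $C$ with the following property. Let $r$ be small, let
$a$ be small in terms of $r$, and let $0<\tau\le1$. Then there is a linear
functional $\ell$ such that
$$\int f^2dV'\le Cr\,E'(f)$$
for all smooth invariant $f$ supported in $\{\rho<r\}$ with $\ell(f)=0$.
\end{lem}
\begin{proof}
We first bound $b=\tr_{\om'}\beta$ from below near $Z$. Let $V$ be the
radial vector, given by $dz(V)=z$ and $dw(V)=0$. Then $|V|^2\asymp\rho$
and $\nabla_Vz=z+O(\rho)$. It follows that $du(V)=2+O(\sqrt\rho)$, so
$\beta(V,JV)\ge\rho$. It also follows from~(\ref{eq:chern}) that
$P(V,JV)=O(\rho)$. Moreover $\beta\le C\om$, since $|d\rho|^2\le C\rho$.
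Using $b\ge\beta(V,JV)/\om'(V,JV)$ and~(\ref{eq:three}), we obtain a
constant $c_0>0$ with
\begin{equation}\label{eq:b}
\Big(1+\frac{a\tau}{(\rho+\tau)^2}\Big)b\ge c_0\quad\mbox{near }Z .
\end{equation}

Suppose that $\tau\ge a$. Then $b\ge c_0/2$, and by~(\ref{eq:lapu}) we
have $\De'\rho=b+\rho\,\De'u\ge c_0/4$ on $\{\rho<r\}$ for small $r$.
Lemma~\ref{lem:barrier} with $v=\rho$ gives the result, with $\ell=0$.

Suppose now that $\tau<a\le r$. Let $R\ge1$, and consider
$v=\rho+a\tau/\rho$ on $S=\{R\tau<\rho<r\}$. Here $\theta\ge\frac12$,
so~(\ref{eq:lapu}) and~(\ref{eq:b}) give
$$\De'v=\Big(1+\frac{a\tau}{\rho^2}\Big)b
+\Big(\rho-\frac{a\tau}\rho\Big)\De'u\ge c_0-2nC_0r-\frac{2n}R\ .$$
Fix $R$ so large that this is at least $c_0/2$ for small $r$. Note that
$0<v\le2r$ on $S$.

Let $T$ be a geodesic tube around $Z$ for $\om_0$ which contains
$\{\rho\le2R\tau\}$ and whose radius is a fixed multiple of $\sqrt\tau$.
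Since $G$ is transitive on $Z$, an invariant function has the same
Euclidean mean on all the normal balls that make up $T$. Call this mean
$\ell(f)$. If $\ell(f)=0$, the Poincar\'e inequality on these balls gives
$$\int_Tf^2\,\om_0^n\le C\tau\int_T|\nabla f|_{\om_0}^2\,\om_0^n .$$
On $T$ we have $\rho\le C\tau$. For small $a$, (\ref{eq:chern}) therefore
shows that
$$\om'(V,JV)\asymp|V|^2+\frac a\tau\,|dz(V)|^2 .$$
In particular
\begin{equation}\label{eq:bubble}
\om'\le C\,\frac a\tau\,\om_0\quad\mbox{and}\quad
dV'\asymp\Big(\frac a\tau\Big)^q\om_0^n\qquad\mbox{on }T .
\end{equation}
Consequently $\int_Tf^2dV'\le Ca\,E'(f)$.

Let $\zeta$ be a fixed cut-off function of $\rho/\tau$, equal to $0$ for
$\rho\le R\tau$ and to $1$ for $\rho\ge2R\tau$. On the support of $d\zeta$
we have $d\zeta\wedge d^c\zeta\le C\beta/\tau\le C\om'/a$,
by~(\ref{eq:three}). Lemma~\ref{lem:barrier} on $S$ now gives
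$$\int(\zeta f)^2dV'\le Cr\Big(E'(f)+\frac1a\int_Tf^2dV'\Big)
\le Cr\,E'(f).$$
Adding the estimate on $T$ completes the proof.
\end{proof}

\begin{prop}\label{prop:insert}
Let $N\ge1$ and $\delta>0$. If $a$ is small enough, the following hold for
all $\om$ in the compact set and all $1\le j\le N$.
\begin{itemize}
\item[(i)] $\la_{j+1}(\om_{a,\tau})\ge\la_j(\om)-\delta$ for all
$\tau\in(0,1]$.
\item[(ii)] For all $\tau\in(0,1]$, some invariant eigenvalue of
$\om_{a,\tau}$ lies within $\delta$ of $\la_j(\om)$.
\item[(iii)] $\la_1(\om_{a,1})\ge\la_1(\om)-\delta$, while
$\la_1(\om_{a,\tau})\to0$ as $\tau\to0$, uniformly in $\om$.
\end{itemize}
\end{prop}
\begin{proof}
(i) We may assume that $\la_{j+1}(\om')\le\la_j(\om)$. Let $\chi$ be a
fixed cut-off function of $\rho/r$, equal to $1$ on $\{\rho\le r/2\}$ and
supported in $\{\rho<r\}$. In the span of the first $j+2$ invariant
eigenfunctions of $\om'$, the condition $\ell(\chi f)=0$ defines a
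subspace of dimension at least $j+1$. Let $f$ belong to it, with
$\int f^2dV'=1$.

By~(\ref{eq:mono}), $f$ is bounded in $H^1(X,\om)$. The Sobolev and
H\"older inequalities then show that $\int_{\rho<r}f^2dV\to0$ as $r\to0$,
uniformly in all the data. For $a$ small in terms of $r$ we have
$\om'\le2\om$ on $\{\rho\ge r/2\}$. Since $|\nabla\chi|^2\le C/r$,
Lemma~\ref{lem:one} gives
$$\int_{\rho\le r/2}f^2dV'\le Cr\,E'(\chi f)
\le Cr+C\int_{\rho<r}f^2dV .$$
Given $\eta>0$, choose $r$ so that this is at most $\eta$. For small $a$
the form $\om'$ is close to $\om$ on $\{\rho\ge r/2\}$, so that
$\int f^2dV\ge1-2\eta$. Also $E(f)\le(1+\eta)E'(f)$, by~(\ref{eq:mono}).
The min-max principle gives
$\la_j(\om)\le\frac{1+\eta}{1-2\eta}\,\la_{j+1}(\om')$, and (i) follows.

(ii) For small $s>0$ let $\chi_s$ be equal to $1$ for $\rho\le s$, equal
to $0$ for $\rho\ge\sqrt s$, and affine in $u$ in between. Integrating by
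parts and using~(\ref{eq:lapu}), we get
\begin{equation}\label{eq:logcut}
E'(\chi_s)=-\frac2{|\log s|}\int(1-\chi_s)\,\De'u\,dV'
\le\frac C{|\log s|}\ .
\end{equation}
The same bound holds for $E(\chi_s)$. Let $f$ be a normalized invariant
eigenfunction of $\om$ for $\la=\la_j(\om)$. Then $\tilde f=(1-\chi_s)f$
tends to $f$ in $H^1$ as $s\to0$, uniformly in $\om$.

Given $\eta>0$, choose first $s$ and then $a$ small. The form $\om'$ is
close to $\om$ on the support of $\tilde f$, and the $H^1$ norm of $\om'$
dominates that of $\om$ by~(\ref{eq:mono}). Hence
$\int\tilde f^2dV'\ge\frac12$, and
$$\Big|E'(\tilde f,g)-\la\int\tilde fg\,dV'\Big|
\le\eta\,\|g\|_{H^1(X,\om')}$$
for all invariant $g$. If $c_i$ are the coefficients of $\tilde f$ in an
orthonormal basis of invariant eigenfunctions of $\om'$, this says that
$$\sum_i\frac{(\la_i(\om')-\la)^2}{1+\la_i(\om')}\,c_i^2\le\eta^2,
\qquad\sum_ic_i^2\ge\frac12\ .$$
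For small $\eta$, some $\la_i(\om')$ must lie within $\delta$ of $\la$.

(iii) The first assertion holds because $\om_{a,1}\to\om$ on all of $X$ as
$a\to0$. For the second, fix $a$ and let $\tau\to0$.
By~(\ref{eq:bubble}), $\chi_\tau$ equals $1$ on a set of $\om'$-volume at
least $ca^q$. By~(\ref{eq:mono}) it equals $0$ on a set of $\om'$-volume
at least $c$. Its variance is therefore bounded below, while its energy
tends to $0$ by~(\ref{eq:logcut}).
\end{proof}

\subsection{Prescribed invariant eigenvalues}

Theorem~\ref{thm1} follows from Proposition~\ref{prop:large} and the next
statement.

\begin{prop}\label{prop:degree}
Let $\om_*\in\K$ and $0<\nu_1<\cdots<\nu_N<\la_1(\om_*)$. Then there is
$\om\in\K$ with $\la_j(\om)=\nu_j$ for $j=1,\ldots,N$.
\end{prop}
\begin{proof}
We insert the values in decreasing order. Put
$p_j=(\nu_{N-j+1},\ldots,\nu_N)\in\R^j$. We show by induction that there
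are a bounded open set $\Omega\subset\R^j$ and a family $\om^t\in\K$,
depending continuously on $t\in\overline\Omega$ in the $C^\infty$
topology, such that
$$\sigma(t)=\big(\la_1(\om^t),\ldots,\la_j(\om^t)\big)$$
omits $p_j$ on $\partial\Omega$ and has non-zero Brouwer degree at $p_j$.
The case $j=N$ gives the proposition. For $j=0$ the set $\Omega$ is a
point, the metric is $\om_*$, and the degree is $1$ by convention.

Assume the claim for some $j<N$, and put $\nu=\nu_{N-j}$. By excision we
may shrink $\Omega$ so that
$$\nu<\la_1(\om^t)<\cdots<\la_j(\om^t)\quad\mbox{on }\overline\Omega .$$
For $j=0$ this chain is to be read as $\nu<\la_1(\om_*)$. Choose $\delta$
smaller than half of each gap in the chain, and smaller than the distance
from $p_j$ to $\sigma(\partial\Omega)$ in the maximum norm. Take $a$ from
Proposition~\ref{prop:insert}, and write
$\la_i'=\la_i\big((\om^t)_{a,\tau}\big)$. By (iii) there is
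$\tau_0\in(0,1)$ such that, for all $t$,
\begin{equation}\label{eq:signs}
\la_1'<\nu\ \mbox{ at }\tau=\tau_0,\qquad
\la_1'>\nu\ \mbox{ at }\tau=1 .
\end{equation}

Suppose that $\la_1'=\nu$. By (ii) there are $j$ distinct eigenvalues
larger than $\la_1'$, one within $\delta$ of each of
$\la_1(\om^t),\ldots,\la_j(\om^t)$. Hence
$\la'_{i+1}\le\la_i(\om^t)+\delta$ for $1\le i\le j$. Together with (i)
this gives
\begin{equation}\label{eq:shift}
\la_1'=\nu\quad\Longrightarrow\quad
|\la'_{i+1}-\la_i(\om^t)|\le\delta,\quad i=1,\ldots,j .
\end{equation}

On $(\tau_0,1)\times\Omega$, deform the map $(\la_1',\ldots,\la_{j+1}')$
linearly into $(\la_1',\sigma(t))$. Then deform this linearly into
$(A(\tau),\sigma(t))$, where $A$ is affine with $A(\tau_0)<\nu<A(1)$.
By~(\ref{eq:signs}) and~(\ref{eq:shift}), neither homotopy takes the value
$p_{j+1}$ on the boundary. The degree of $(\la_1',\ldots,\la_{j+1}')$ at
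$p_{j+1}$ thus equals that of $\sigma$ at $p_j$.
\end{proof}

\section{Proof of Theorem~\ref{thm2}}

Hamiltonian vector fields have zeros, so $G^{\C}$ acts trivially on the
Albanese torus of $X$. We use the following consequence of the work of
Fujiki~\cite{fuji}. If a connected reductive group acts holomorphically on
a compact K\"ahler manifold and trivially on its Albanese torus, then
there is an invariant dominant meromorphic map $\pi$ onto a compact
complex space $Y$, whose dimension is the codimension of a generic orbit.
In our case $\dim Y\ge1$.

By Hironaka's theorems we may take $Y$ smooth, and there is a composition
$b:\tilde X\to X$ of blow-ups with smooth centres such that
$\tilde\pi=\pi\circ b$ is holomorphic. Fix a K\"ahler form $\tilde\om$ on
$\tilde X$ and a Hermitian form $\gamma$ on $Y$.

For $\om\in\K$, the push-forward $\mu=\pi_*dV$ is a measure on $Y$ without
atoms, and $\Theta=\tilde\pi_*b^*\om^{n-1}$ is a closed positive current
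of bidimension $(1,1)$. Its trace measure $m=\gamma\wedge\Theta$ satisfies
$$m(Y)\le C\int_{\tilde X}\tilde\om\wedge b^*\om^{n-1}
=C\int_{\tilde X}\tilde\om\wedge b^*\om_0^{n-1}.$$
Lelong's monotonicity formula says that, in a coordinate chart, the mass
of $\Theta$ in a ball of radius $r$ divided by $r^2$ is non-decreasing in
$r$. Therefore
\begin{equation}\label{eq:lelong}
m(B(y,r))\le Cr^2\qquad\mbox{for all }y\in Y,\ r>0,
\end{equation}
with $C$ independent of $\om$.

For an annulus $A=\{r\le d(y,\cdot)<R\}$, where $r\ge0$, let
$2A=\{r/2\le d(y,\cdot)<2R\}$. By a theorem of Grigor'yan, Netrusov and
Yau~\cite[Corollary~3.2]{gny}, there is $c>0$, depending only on
$(Y,\gamma)$, with the following property. For every finite measure $\mu$
without atoms and every $k$ there are annuli $A_0,\ldots,A_k$ with
$\mu(A_i)\ge c\mu(Y)/(k+1)$ and with the $2A_i$ pairwise disjoint.

Let $f_i$ be the function of the distance to the centre which is $1$ on
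$A_i$, is $0$ outside $2A_i$, and is affine in between. The function
$f_i\circ\pi$ is invariant, bounded, and locally Lipschitz outside an
analytic set. Applying~(\ref{eq:lelong}) to the inner and outer transition
regions gives
$$E(f_i\circ\pi)\le C\int_Y|\nabla f_i|^2\,dm\le C .$$
Since proper analytic subsets have capacity zero, $f_i\circ\pi\in H^1(X)$.
These $k+1$ functions are non-zero on disjoint sets, and their squared
norms are at least $c\vol(X)/(k+1)$. Hence $\la_k(\om)\le Ck$.

Now let $F$ be a non-constant invariant meromorphic function with polar
divisor $D$. Almost all of its fibres have volume $\vol(D)$, so Fubini's
theorem gives
$$E(f\circ F)=\vol(D)\int_{\CP^1}df\wedge d^cf$$
for smooth $f$ on $\CP^1$. Multiply $dV$ by a cut-off function supported
where $F$ is a holomorphic submersion, and push it forward. This produces
a smooth non-negative density $\mu_1\le F_*dV$ whose mass is as close to
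$\vol(X)$ as we wish.

Karpukhin, Nadirashvili, Penskoi and Polterovich~\cite{knpp} proved that
the supremum of the $k$th eigenvalue over metrics of area $A$ on $S^2$ is
$8\pi k/A$. Apply this to the conformal metric with area form
$\mu_1+t\mu_0$, where $\mu_0$ is the round area form and $t>0$. By the
Poincar\'e inequality,
$\int f^2\mu_0\le C(\int df\wedge d^cf+\int f^2\mu_1)$. We thus obtain a
$(k+1)$-dimensional space of functions on which
$$\int df\wedge d^cf\le\Big(\frac{8\pi k}{\mu_1(\CP^1)}+O(t)\Big)
\int f^2\mu_1 .$$
Pulling back by $F$, and letting $t\to0$ and then
$\mu_1(\CP^1)\to\vol(X)$, proves~(\ref{eq:explicit}).

To see that the factor is optimal, let $X=\CP^1\times X_1$, where $G$ acts
only on $X_1$ and $G^{\C}$ has an open orbit there. Let $F$ be the first
projection and $A$ the area of the first factor. The right-hand side
of~(\ref{eq:explicit}) is then $8\pi k/A$. By
Proposition~\ref{prop:large}, $X_1$ has an invariant metric in its class
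with $\la_1>8\pi k/A$. For a product with this metric, $\la_k$ is the
$k$th eigenvalue of the first factor, which can be made arbitrarily close
to $8\pi k/A$. This completes the proof of Theorem~\ref{thm2}.

It remains to prove Corollary~\ref{cor1} when there is an open orbit. In
this case $|\Phi|$ is not constant. Otherwise every $G$-orbit would be
complex by Lemma~\ref{lem:orbit}, so one of them would be open and the
action would be transitive.

By the first identity in~(\ref{eq:invariants}), the push-forward of $dV$
under $\Phi^\varphi$ does not depend on $\varphi$. The same is then true
for the invariant function $Q=|\Phi^\varphi|^2$, whose distribution is
supported on a non-trivial interval. If $\Scal\ge-s$, the second identity
and the uniform bound on $H^\varphi_\xi$ give
$E(H_\xi^\varphi)\le C(1+s)$, and so $E(Q)\le C(1+s)$. Compose $Q$ with
$k+1$ fixed bump functions having disjoint supports in that interval. The
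resulting functions have fixed positive norms and energies at most
$C_k(1+s)$, which proves the corollary.

\section{Examples}

\begin{examp}[Tori]
An effective Hamiltonian action of a torus has an open complex orbit
exactly when the torus has dimension $n$. The toric case
of~\cite{abfr,lese} is thus the only torus action with unbounded invariant
eigenvalues.
\end{examp}

\begin{examp}[Points on the sphere]
Let $SU(2)$ act diagonally on $(\CP^1)^m$, and let the factors have areas
$A_1,\ldots,A_m$. M\"obius transformations act transitively on triples of
distinct points, so Theorem~\ref{thm1} applies for $m=2$ and $m=3$. For
$m\ge4$ the cross-ratio of the first four points is invariant,
and~(\ref{eq:explicit}) becomes
$$\la_k(\om)\le8\pi k\Big(\frac1{A_1}+\frac1{A_2}+\frac1{A_3}
+\frac1{A_4}\Big).$$
For $m=3$ the orbit space has real dimension three. So does that of a
circle action on $\CP^2$, to which Theorem~\ref{thm2} applies. The
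dimension of the orbit space therefore does not decide which case occurs.
\end{examp}

\begin{examp}[The trivial group]
Proposition~\ref{prop:degree} also applies when $G$ is trivial, with $Z$ a
point. Rescaling $\om_*$ makes $\la_1(\om_*)$ as large as we wish. On any
compact K\"ahler manifold, every finite strictly increasing sequence of
positive numbers is thus the beginning of the non-zero spectrum of a
K\"ahler metric. This is a K\"ahler version, for simple eigenvalues, of
the theorem of~\cite{cdv}.
\end{examp}

\begin{examp}[A non-Hamiltonian action]
The moment map cannot be dispensed with in Theorem~\ref{thm1}. Let a
circle act by translations on an elliptic curve. The complexified action
is transitive, and invariant functions are functions on a circle. By
conformal invariance their energy does not depend on $\om\in\K$, and it is
at least $c(\osc f)^2$. Hence $\la_1$ is bounded away from zero on $\K$.
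\end{examp}

\end{document}
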